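\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}

\title{Rare-event Analysis beyond Invariant Ensembles:\\ Eigenvalue Densities of Sample Correlation\\ and Non-Gaussian Wishart Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sharp tail approximations for the eigenvalues of a white Wishart matrix rest on an explicit joint density. That density is lost when the variables are standardized or the data are not Gaussian. We prove asymptotic replacements for it. Their relative error tends to zero uniformly over bounded nondegenerate spectra, so they apply to events of probability $e^{-cn^2}$. For the Gaussian sample correlation matrix of $n$ variables and $p\ge n$ observations, the joint density, at resolution $e^{-n^c}$, is that of the trace-normalized Wishart matrix times an explicit function of three spectral moments. This gives exact tail asymptotics for the extremal eigenvalues when $p$ is comparable to $n$. For bounded symmetric data with a density and $p\gg n^3\log p$, the same formula holds for the correlation matrix, and we also obtain the density for the covariance matrix. The main tool is an evaluation, up to a factor $1+o(1)$, of an integral over the diagonal of a randomly rotated matrix.
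\end{abstract}

\section{Introduction}

When a test based on an extremal eigenvalue is one of many, only very small $p$-values matter, and they must be accurate in relative terms. A limit law does not give this accuracy, and neither does a large deviation principle. Jiang, Leder and Xu \cite{JLX} obtained sharp approximations and efficient simulation methods for white Wishart matrices. They also asked, through a numerical study, how far the Gaussian answers can be trusted for other data.

Their analysis starts from the joint density of the eigenvalues. Two routine features of real data remove this starting point: each variable is rescaled by its own sample variance, and the observations are not normal. In both cases the matrix is no longer orthogonally invariant. This paper supplies the missing density in a form that remains accurate on rare events.

\subsection{Problem setting and related studies}

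Let $X$ be an $n\times p$ matrix, $p\ge n$, with i.i.d.\ entries of mean zero and variance one. Rows are variables and columns are observations. Put
$$
W=XX^\top,\qquad R_{ij}=\frac{W_{ij}}{\sqrt{W_{ii}W_{jj}}},\qquad S=\frac{nW}{\Tr W}.
$$
Thus $R$ is the sample correlation matrix. (For Gaussian data, subtracting the row means only replaces $p$ by $p-1$.) We write $\lambda_1\ge\dots\ge\lambda_n$ for eigenvalues. For normal entries, those of $W$ have density proportional to
\begin{equation}\label{laguerre}
\prod_{i<j}|\lambda_i-\lambda_j|\prod_i\lambda_i^{(p-n-1)/2}e^{-\lambda_i/2},
\end{equation}
and those of $S$ have the same density restricted to $\sum\lambda_i=n$. Formula \eqref{laguerre} leads to exact upper tail asymptotics when $p/n^{5/3}\to\infty$ \cite{JLX} and when $p/n$ converges \cite{Fo}. Densities of this type also admit full expansions on events of probability $e^{-cn^2}$ \cite{BG}.

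For $R$, the known results describe typical behavior. They include the Marchenko--Pastur law and the limit of $\lambda_1$ \cite{Ji}, Tracy--Widom limits \cite{BPZ,PY}, central limit theorems for linear statistics \cite{GHPY}, and comparisons with $W/p$ in operator norm \cite{He}. To our knowledge there is no usable formula for the joint eigenvalue density, and no sharp large deviation estimate.

The obstacle is the randomized Schur--Horn problem: to find the law of the diagonal of a matrix with given spectrum and uniformly random eigenvectors. Exact formulas exist in the complex case \cite{CZ} but are hard to analyze for large $n$. The known asymptotic results \cite{BGH} and deterministic approximations \cite{NS} have errors that are far larger than a constant factor.

For non-Gaussian entries, exponential rates are known for the upper tail of $\lambda_1$ \cite{GH,CDG}. For events of probability $e^{-cn^2}$ even the rate is a recognized problem; see the conjecture in \cite{BH} for Wigner matrices. When $p\gg n^3$, the matrix $W$ is close to a Gaussian matrix in total variation \cite{JL,BuG}, but such a statement says nothing about rare events. The general saddlepoint approximation of \cite{Ka} has relative error of order $(\text{dimension})^2/p$, which here is $n^4/p$.

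\subsection{Our contributions}

Theorem \ref{thm:density} gives the joint eigenvalue density of the Gaussian correlation matrix for every $p\ge n$. It reduces spectral rare events for $R$ to integrals against \eqref{laguerre} with an explicit weight. Theorem \ref{thm:tails} applies it when $p$ is comparable to $n$. The tails of $R$ outside the bulk equal the Wishart tails times a constant in closed form, and the probability of pushing $\lambda_1$ into the bulk is also determined up to a factor $1+o(1)$. Theorem \ref{thm:nonG} treats non-Gaussian data. It shows that standardization makes rare-event probabilities universal, and it gives the exact non-universal factor for $W$. All three rest on Theorem \ref{thm:key}, an asymptotic formula at the center of the real Schur--Horn problem.

There are two limitations. Theorem \ref{thm:density} describes the density at resolution $e^{-n^c}$ rather than at a single point; this costs nothing for tail probabilities. Theorem \ref{thm:nonG} needs $p\gg n^3\log p$ and a density for the entries. We do not settle the non-Gaussian problem when $p$ is comparable to $n$.

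Section \ref{sec:main} states the results and Section \ref{sec:proof} proves them. Three auxiliary lemmas are proved in the Appendix.

Throughout, $\delta=1/100$ and $n$ is large. The constants $c,C>0$, and those in $O(\cdot)$, may depend on the fixed parameters ($K$, the entry law, and the limits and thresholds in Theorem \ref{thm:tails}), but not on $n$, $p$ or $\tau$. We write $a_n\sim b_n$ if $a_n/b_n\to1$. The symbols $|\cdot|$, $\|\cdot\|$ and $\|\cdot\|_\HS$ denote the Euclidean, operator and Hilbert--Schmidt norms.

\section{Main results}\label{sec:main}

For a matrix $M$ among $R$, $S$ and $W/p$, define the standardized spectrum $\theta(M)$ by
$$\theta_i(M)=\sqrt{p/n}\,\{\lambda_i(M)-1\}.$$
For $\theta\in\R^n$ with average $\bar\theta$, put
$$
v=\frac1n\sum_i(\theta_i-\bar\theta)^2,\qquad m_k=\frac1n\sum_i\Big(\frac{\theta_i-\bar\theta}{\sqrt v}\Big)^k .
$$
Our formulas hold uniformly on the set
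$$
\mathcal D_K=\{\theta:\ \max_i|\theta_i|\le K,\ v\ge 1/K\},
$$
where $K\ge1$ is any fixed number. No regularity of the spectrum is required. It may have outliers, gaps or clusters, and need not resemble the Marchenko--Pastur law.

\subsection{The eigenvalue density of the sample correlation matrix}

\begin{theorem}\label{thm:density}
Let the entries be standard normal and $p\ge n$. On an extension of the probability space there is a symmetric matrix $R'$ with trace $n$ and the following two properties.

{\normalfont (i)} With probability one, $\max_i|\theta_i(R')-\theta_i(R)|\le\exp(-n^\delta/7)$.

{\normalfont (ii)} The law of $\theta(R')$ has a density with respect to the law of $\theta(S)$. Uniformly on $\mathcal D_K$, this density equals $\{1+O(n^{-\delta})\}\,w(\theta)$, where
\begin{equation}\label{weight}
w(\theta)=v^{-(n-1)/2}\exp\Big\{\frac{m_4}{2}-\frac{2m_3^2}{3}-1+\frac{n}{6p}\Big\}.
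\end{equation}
\end{theorem}

\begin{remark}
The weight involves only the eigenvalues. Rare events for $R$ can therefore be simulated from the bidiagonal model used in \cite{JLX}, by normalizing the trace and multiplying the importance weight by \eqref{weight}.
\end{remark}

\subsection{Tail probabilities of the extremal eigenvalues}

\begin{theorem}\label{thm:tails}
Let the entries be standard normal and $n/p\to\gamma\in(0,1)$. For fixed $x$, put $z=(x-1-\gamma)/\sqrt\gamma$ and, when $|z|>2$,
$$
\Lambda(z)=\exp\Big\{-\frac{z^2-4}{4}-\frac{|z|\sqrt{z^2-4}}{2}\Big\}.
$$

{\normalfont (i)} If $x>(1+\sqrt\gamma)^2$, then $P(\lambda_1(R)>x)\sim\Lambda(z)\,P(\lambda_1(W)>px)$.

{\normalfont (ii)} If $0<x<(1-\sqrt\gamma)^2$, then $P(\lambda_n(R)<x)\sim\Lambda(z)\,P(\lambda_n(W)<px)$.

{\normalfont (iii)} If $1<x<(1+\sqrt\gamma)^2$, then for every sufficiently large fixed $K$,
$$
P(\lambda_1(R)\le x)\sim \E\big[w(\theta(S));\ \lambda_1(S)\le x,\ v(\theta(S))\ge1/K\big].
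$$
\end{theorem}

\begin{remark}
The matrices $R$ and $W/p$ have the same Tracy--Widom limit, but their tails differ by a substantial factor. For example $\Lambda(3)\approx0.010$, so at $z=3$ the Wishart $p$-value is asymptotically about one hundred times too large.
\end{remark}

\subsection{Non-Gaussian matrices}

For $\tau>-1$ write $u=\tau/(1+\tau)$ and define
\begin{equation}\label{Psi}
\Psi_n(\tau;\theta)=(1+\tau)^{-(n-1)/2}\exp\Big\{\frac u2+\frac{u^2}{2}(m_4-3)-\frac{2u^3}{3}m_3^2\Big\}.
\end{equation}
Suppose that a typical entry $\xi$ has an even, compactly supported density $f$ of bounded variation, with variance one. Put $b=\E\xi^4-1$. Let $I_f$ be the Cram\'er rate function of $\xi^2$, and let
$$J(s)=I_f(s)-\tfrac12(s-1-\log s).$$
We write $P_f$ for the law of the data and $P_G$ for the Gaussian law.

\begin{theorem}\label{thm:nonG}
Suppose that $n\to\infty$ and $p/(n^3\log p)\to\infty$.

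{\normalfont (i)} Uniformly over Borel sets $B$ of matrices contained in $\{\|R-I\|\le K\sqrt{n/p}\}$,
$$P_f(R\in B)=\{1+O(n^3/p)\}\,P_G(R\in B)+O(e^{-cp}).$$

{\normalfont (ii)} Suppose also that $\E\xi^4\le3+1/(200K^2)$. Uniformly on $\mathcal D_K$, the density of $\theta(W/p)$ under $P_f$, divided by its density under $P_G$, equals
$$
\Big(\frac2b\Big)^{n/2}\exp\Big\{-np\,J\big(1+\bar\theta\sqrt{n/p}\big)\Big\}\,
\Psi_n\Big(\Big(\frac2b-1\Big)v;\theta\Big)\,\Big\{1+O\big(n^{-\delta}+\sqrt{n^3/p}\big)\Big\}.
$$
\end{theorem}

\begin{remark}
The error $e^{-cp}$ in (i) is much smaller than $e^{-Cn^2}$. Hence the probabilities given by Theorem \ref{thm:density} hold for all these entry laws, down to that scale and including the constant factor. Part (ii) shows how universality fails without standardization. The entry law enters at order $n^2$ through the mean of the spectrum, at order $n$ through its variance, and at order one through $m_3$ and $m_4$.
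\end{remark}

\subsection{The diagonal of a randomly rotated matrix}

\begin{theorem}\label{thm:key}
Let $\alpha\in\R^n$ satisfy $\sum\alpha_i=0$, $\sum\alpha_i^2=n$ and $\|\alpha\|_\infty\le K$. Let $O$ be a Haar orthogonal matrix, and put $H=\sqrt n\,O\diag(\alpha)O^\top$. Then
$$
Z(\tau):=\E\exp\Big(-\frac\tau4\sum_iH_{ii}^2\Big)=\Psi_n(\tau;\alpha)\,\{1+O(n^{-\delta})\},
$$
uniformly in $\alpha$ and in $-1/(64\|\alpha\|_\infty^2)\le\tau\le\exp(n^\delta)$.
\end{theorem}

\begin{remark}
Small $\tau$ is a weak perturbation of Haar measure. At the upper end of the range, the weight confines all $n$ diagonal entries to within $e^{-n^c}$ of zero. Both ends are needed above.
\end{remark}

\section{Proof of Theorems}\label{sec:proof}

\paragraph{Outline of proofs.}
We prove Theorem \ref{thm:key} first, by computing $(\log Z)'$ with an integrable error. Integration by parts on the orthogonal group is a standard tool at small coupling \cite{CGM}. Here the coupling is arbitrarily large, and we use a vector field built from the resolvent of the graph Laplacian with weights $H_{ij}^2$. This gives an exact identity in which the term of order $n$ is explicit. The remaining terms are needed only to leading order, so crude concentration estimates suffice.

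Theorem \ref{thm:density} then follows because $R$ is independent of the diagonal of $W$. For Theorem \ref{thm:tails} we peel off one eigenvalue, as in \cite{JLX}. Theorem \ref{thm:nonG} also needs a local limit theorem for $W$, which is Lemma \ref{lem:LLT}. Auxiliary symbols are local to each proof, except that Lemmas \ref{lem:haar} and \ref{lem:entries} use those of the first proof.

\begin{proof}[Proof of Theorem \ref{thm:key}]
We may take $O$ to be Haar distributed on $SO(n)$, since this does not change the law of $H$. Denote this measure by $P$. Put $Q=\sum H_{ii}^2$, and let $P_\tau$ have density $e^{-\tau Q/4}/Z(\tau)$ with respect to $P$. Under $P_\tau$, the law of $H$ is invariant under conjugation by signed permutations. Set
$$
\varepsilon=\frac1{1+\tau},\qquad u=1-\varepsilon,\qquad \ell=\log(3+\tau),\qquad \eta=n^{-\delta},\qquad\rho=n^{-4\delta},
$$
and
$$
Y=\frac{H^2-nI}{\sqrt n},\qquad Y'=\frac{YH-nm_3I}{\sqrt n}.
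$$
The matrices $H,Y,Y'$ are traceless and have the form $OAO^\top$ with $A$ fixed and $\|A\|\le C\sqrt n$. Their diagonals $h,y,y'$ are therefore orthogonal to $\one=(1,\dots,1)$. Also $\Tr YH=n^2m_3$ and $\Tr Y^2=n^2(m_4-1)$.

For $M\in\{H,Y\}$ define the symmetric matrix $L^M$ by
$$(L^Mx)_i=\sum_jM_{ij}H_{ij}(x_i-x_j).$$
Write $L=L^H$. Then $0\le L\le2\|\alpha\|_\infty^2n$ and $\|L^Y\|\le Cn$. With $\Pi=I-\one\one^\top/n$, put
$$\Delta=L/n-\Pi,\qquad \Delta'=L^Y/n-m_3\Pi.$$
Both matrices annihilate $\one$, and
\begin{equation}\label{Delta}
\Delta_{ij}=\frac{1-H_{ij}^2}{n}\ \ (i\ne j),\qquad \Delta_{ii}=\frac{y_i}{\sqrt n}+\frac{1-h_i^2}{n},\qquad\Tr\Delta=1-\frac Qn .
\end{equation}

\medskip\noindent{\it Step 1. A good event.}
Let $\mathcal G$ be the event that
\begin{itemize}
\item[(G1)] $|H_{ij}|,\ |y_i|,\ |y_i'|\le\rho\sqrt n$ for all $i,j$;
\item[(G2)] $|h|^2+|y|^2\le C_1n\ell$ and $\|\Delta\|_\HS^2\le C_1\ell$;
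\item[(G3)] $\|\Delta\|+\|\Delta'\|\le C_1\eta$;
\item[(G4)] $\big|\sum_{i\ne j}(H_{ij}^2-1)^2-2n^2\big|\le C_1\eta n^2$.
\end{itemize}
When $\tau\ge0$, assume for the moment that
\begin{equation}\label{boot}
Z(\tau)\ge e^{-\sqrt n}(1+\tau)^{-(n-1)/2}.
\end{equation}
Then $P_\tau\le e^{Cn\ell}P$, and Lemmas \ref{lem:haar} and \ref{lem:entries}(a) show that, for a suitable $C_1$,
\begin{equation}\label{good}
P_\tau(\mathcal G^c)\le\exp(-n^{9/10}).
\end{equation}
When $\tau<0$ we have $Z(\tau)\ge1$, so $P_\tau(B)^2\le Z(2\tau)P(B)$ for every event $B$. Then \eqref{good} follows from Lemmas \ref{lem:haar} and \ref{lem:entries}(b).

Every integrand below is bounded by a fixed power of $n(2+\tau)$. The contribution of $\mathcal G^c$ is therefore $O(\varepsilon^2\eta)$, and we absorb it in the error terms.

\medskip\noindent{\it Step 2. An exact identity.}
Let $D_{ij}$ be the divergence-free vector field $O\mapsto(e_ie_j^\top-e_je_i^\top)O$. For $M\in\{H,Y\}$ put $V_i^M=\sum_{j\ne i}M_{ij}D_{ij}$. Since $D_{ij}M_{ij}=M_{jj}-M_{ii}$ and $\Tr M=0$, the divergence of $V_i^M$ is $-nM_{ii}$.

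On any matrix $OAO^\top$, the field $V_i^M$ acts as the commutator with $e_ie_i^\top M-Me_ie_i^\top$. This gives
\begin{gather*}
V_i^Mh_k=2L^M_{ik},\qquad V_i^Hy_k=2L^Y_{ik},\qquad V_i^Yy_i=2\{(Y^2)_{ii}-y_i^2\},\\
V_i^HH_{jk}=(1_{i=j}+1_{i=k})(H^2)_{jk}-2H_{ij}H_{ik}.
\end{gather*}
In particular $V_i^MQ=4(L^Mh)_i$. Integration by parts yields, for smooth $\Phi$,
\begin{equation}\label{ibp}
\E_\tau[V_i^M\Phi]=\E_\tau\big[\Phi\,\{nM_{ii}+\tau(L^Mh)_i\}\big].
\end{equation}

The matrix $G=(nI+\tau L)^{-1}$ exists everywhere and satisfies $\|G\|\le2/n$. Put $a=Gh$. Apply \eqref{ibp} with $M=H$ and $\Phi=a_i$, and sum over $i$. Since $a^\top(nI+\tau L)h=Q$, we obtain
\begin{equation}\label{master}
\E_\tau Q=2\,\E_\tau\Tr(GL)-\tau\,\E_\tau U(G,a),
\end{equation}
where, for a symmetric matrix $B$,
$$
U(B,a)=\sum_ie_i^\top B(V_i^HL)a=\sum_{i,j,k}H_{jk}(V_i^HH_{jk})(B_{ij}-B_{ik})(a_j-a_k).
$$
Insert the formula for $V_i^HH_{jk}$. The sum $\sum_{i,k}B_{ik}H_{ik}(H^2)_{ik}(a_i-a_k)$ vanishes by antisymmetry, and what remains is
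\begin{equation}\label{U}
U(B,a)=2\sqrt n\sum_iB_{ii}(L^Ya)_i-4\sum_{i,j}B_{ij}H_{ij}\big\{(H^2)_{ij}a_j-(H\diag(a)H)_{ij}\big\}.
\end{equation}
Note that $U(\one\one^\top,a)=0$ and $U(I,a)=-4h^\top La$.

\medskip\noindent{\it Step 3. Expansion on $\mathcal G$.}
Put $F=(I+u\Delta)^{-1}-I$ and $\tilde h=(I+F)h$. Then $G-(\varepsilon/n)(I+F)$ is a multiple of $\one\one^\top$, and $a=(\varepsilon/n)\tilde h$. As $\tau\varepsilon=u$,
$$
\tau U(G,a)=\frac{u\varepsilon}{n^2}\big\{-4h^\top L\tilde h+U(F,\tilde h)\big\}.
$$
On $\mathcal G$ we have $\|F\|\le C\eta$, $\|F\|_\HS\le C\sqrt\ell$ and $\|F+u\Delta\|_\HS\le C\eta\sqrt\ell$. By \eqref{Delta}, the diagonal of $F$ is $-uy/\sqrt n$ up to a vector of length $C\eta\sqrt\ell$.

Write $\mathcal E=\eta\sqrt\ell\,n^{3/2}|h|$. By (G2) and (G3),
$$h^\top L\tilde h=nQ+O(\mathcal E),\qquad 2\sqrt n\sum_iF_{ii}(L^Y\tilde h)_i=-2unm_3\,y^\top h+O(\mathcal E).$$
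By Cauchy--Schwarz, the second sum in \eqref{U}, evaluated at $(F,\tilde h)$, has modulus at most
$$2\|F\|_\HS\max_{i,j}|H_{ij}|\,\|H\|^2|\tilde h|=O(\mathcal E).$$
Therefore
\begin{equation}\label{Uexp}
\tau U(G,a)=-\frac{u\varepsilon}{n}\big(2um_3\,y^\top h+4Q\big)+O\big(\varepsilon\eta\sqrt{\ell/n}\,|h|\big).
\end{equation}

On $\one^\perp$ we have $GL=\varepsilon(I+\Delta)(I+u\Delta)^{-1}$. Hence
\begin{align}
\Tr(GL)&=\varepsilon(n-1)+\varepsilon^2\{\Tr\Delta-u\Tr\Delta^2+O(\eta\ell)\}\notag\\
&=\varepsilon(n-1)+\varepsilon^2\Big\{1-\frac Qn-u\Big(2+\frac{|y|^2}{n}\Big)+O(\eta\ell)\Big\},\label{GLexp}
\end{align}
where the second line uses \eqref{Delta} and (G4).

\medskip\noindent{\it Step 4. Closing the equations.}
Put $q=\E_\tau Q/n$, $s=\E_\tau[y^\top h]/n$ and $t=\E_\tau|y|^2/n$. From \eqref{master}, \eqref{Uexp} and \eqref{GLexp},
\begin{equation}\label{closed}
nq=2\varepsilon(n-1)+2\varepsilon^2(1-q-2u-ut)+u\varepsilon(2um_3s+4q)+O\big(\varepsilon^2\eta\ell+\varepsilon\eta\sqrt{\ell q}\big).
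\end{equation}
By (G2), the numbers $q,s,t$ are $O(\ell)$. So \eqref{closed} gives $q=2\varepsilon+O(\varepsilon\ell/n)$. Consequently $\E_\tau[y^\top\Delta h]$ and $\E_\tau[y^\top\Delta'h]$ are both $O(n\eta\sqrt{\ell\varepsilon})$.

Now apply \eqref{ibp} with $\Phi=y_i$, first for $M=H$ and then for $M=Y$, and sum over $i$:
\begin{align*}
2n^2m_3-2ns&=n^2s/\varepsilon+\tau n\,\E_\tau[y^\top\Delta h],\\
2n^2(m_4-1)-2nt&=n^2t+\tau n^2m_3s+\tau n\,\E_\tau[y^\top\Delta'h].
\end{align*}
It follows that
$$
s=2\varepsilon m_3+O(\eta\sqrt{\ell\varepsilon}),\qquad t=2(m_4-1)-2um_3^2+O(\eta\sqrt{\ell/\varepsilon}).
$$
Substituting in \eqref{closed},
$$
\E_\tau Q=2\varepsilon(n-1)+\varepsilon^2\big(12u-2-4um_4+8u^2m_3^2\big)+O(\eta\ell\varepsilon^{3/2}).
$$
Since $du/d\tau=\varepsilon^2$, the main term equals $-4(\log\Psi_n)'$. The left side equals $-4(\log Z)'$. Thus
$$
\Big|\frac{d}{d\tau}\log\frac{Z(\tau)}{\Psi_n(\tau;\alpha)}\Big|\le C\eta\,\frac{\log(3+\tau)}{(1+\tau)^{3/2}} .
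$$
The right side has integral $O(\eta)$, and $Z(0)=\Psi_n(0;\alpha)=1$. This proves the theorem for $\tau<0$, and on every interval $[0,\tau_0]$ on which \eqref{boot} holds. On such an interval the conclusion makes \eqref{boot} strict. By continuity, \eqref{boot} therefore holds up to $\exp(n^\delta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:density}]
Let $d$ be the diagonal of $S$, so that $S=\diag(d)^{1/2}R\diag(d)^{1/2}$. The vector $d/n$ is Dirichlet with all parameters $p/2$, and it is independent of $R$. Put $e=\sqrt p\,(d-\one)$ and $T=\exp(n^\delta/2)$, and define
$$
\omega(e)=\exp(-T|e|^2/4)\,1\{|e|\le T^{-1/3}\}.
$$
Let $d'$ be independent of $R$, with the law of $d$ reweighted by $\omega/\E\omega$. Set $R'=\diag(d')^{1/2}R\diag(d')^{1/2}$. Since $\|R\|\le n$, we have $\|R'-R\|\le CnT^{-1/3}p^{-1/2}$. This gives (i).

The law of $R'$ is that of $S$ reweighted by $\omega/\E\omega$. The density in (ii) is therefore $\E[\omega\mid\theta(S)=\theta]/\E\omega$. Given its spectrum, $S$ has Haar eigenvectors. Hence $e$ is conditionally distributed as $\sqrt v\,h$, where $h$ is the diagonal of the matrix in Theorem \ref{thm:key} with $\alpha=\theta/\sqrt v$. On $\mathcal D_K$ we have $\|\alpha\|_\infty\le K^{3/2}$. The indicator in $\omega$ changes the expectation by at most $\exp(-T^{1/3}/4)$, which is negligible. Theorem \ref{thm:key} with $\tau=Tv$ gives
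$$
\E[\omega\mid\theta(S)=\theta]=(Tv)^{-(n-1)/2}\exp\Big\{\frac{m_4}2-1-\frac{2m_3^2}{3}\Big\}\{1+O(n^{-\delta})\}.
$$

It remains to compute $\E\omega$. Let $g_p$ be the density of $(\chi^2_p-p)/\sqrt p$. By Stirling's formula,
$$g_p(0)=(4\pi)^{-1/2}\exp\{-1/(6p)+O(p^{-3})\}.$$
The vector $e$ consists of $n$ independent variables with density $g_p$, conditioned to have sum zero. Its density on $\one^\perp$ is thus $g_p(0)^n/g_{np}(0)$ at the origin. Near the origin it varies by the factor $\prod(1+e_i/\sqrt p)^{p/2-1}=1+O(|e|^2)$. Hence
$$\E\omega=T^{-(n-1)/2}e^{-n/(6p)}\{1+O(1/n)\}.$$
Dividing gives \eqref{weight}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tails}]
\noindent{\it Step 1. Reduction to $\mathcal D_K$, and part (iii).}
Put $N=n(n-1)/2$. The $N$ off-diagonal entries of $R$ have density $c_{n,p}(\det R)^{(p-n-1)/2}$, where
$$c_{n,p}=\prod_{i<n}\frac{\Gamma(p/2)}{\pi^{i/2}\Gamma((p-i)/2)}\le\Big(\frac p{2\pi}\Big)^{N/2};$$
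see \cite[Chapter 5]{Mu}. The event $\{v<1/K\}$ lies in a ball of squared radius $n^2/(2Kp)$, and $\det R\le1$. Bounding the volume of the ball gives
\begin{equation}\label{smallv}
P\big(v(\theta(R))<1/K\big)\le(2e/K)^{N/2}.
\end{equation}
For $0<t<1$, the map $R\mapsto I+t(R-I)$ does not decrease the determinant, by concavity of $\log\det$. Hence
\begin{equation}\label{scale}
P\big(\lambda_1(R)\le1+t(x-1)\big)\ge t^N P(\lambda_1(R)\le x).
\end{equation}
Finally, $\lambda_1(R)\le\lambda_1(W)/\min_iW_{ii}$. Standard Gaussian bounds then give $P(\lambda_1(R)>K)\le e^{-C(K)n}$, where $C(K)\to\infty$ as $K\to\infty$.

By \eqref{scale}, $P(\lambda_1(R)\le x)\ge e^{-Cn^2}$ for fixed $x>1$. Also by \eqref{scale}, this probability changes by a factor $1+o(1)$ when $x$ moves by $\exp(-n^\delta/7)$. Together with \eqref{smallv} and Theorem \ref{thm:density}, this proves (iii).

The Wishart probabilities in (i) and (ii) are at least $e^{-Cn}$, because $\lambda_n(W)\le W_{11}\le\lambda_1(W)$. So for large $K$ the complement of $\mathcal D_K$ is negligible. To prove (i) it therefore suffices to show, locally uniformly in $x$, that
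\begin{equation}\label{goal}
\frac{\E[w(\theta(S));\ \lambda_1(S)>x,\ \theta(S)\in\mathcal D_K]}{P(\lambda_1(W)>px)}\to\Lambda(z),
\end{equation}
and that the denominator is insensitive to shifts of $x$ of size $o(1/n)$. Both follow from the calculation below.

\medskip\noindent{\it Step 2. Peeling.}
In this step, write $\gamma$ also for $n/p$, and let $\mu$ be the Marchenko--Pastur law with that ratio. Let $\ell_2\ge\dots\ge\ell_n$ be the eigenvalues of $W'/p$, where $W'$ is white Wishart with parameters $(n-1,p-1)$. Put
$$
\zeta(\varphi)=\sum_{i\ge2}\varphi(\ell_i)-n\int\varphi\,d\mu,\qquad
I(s)=\frac{s-(1-\gamma)\log s}{2\gamma}-\int\log|s-\ell|\,d\mu(\ell).
$$
By \eqref{laguerre}, the law of the spectrum $(s,\ell_2,\dots,\ell_n)$ of $W/p$ is a constant times
\begin{equation}\label{peel}
s^{-1/2}e^{-nI(s)}\,e^{\zeta(\log|s-\cdot|)}\,1\{\ell_2<s\}\,ds\times\mathrm{Law}(\ell_2,\dots,\ell_n).
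\end{equation}
Write $z=r+1/r$ with $|r|<1$. The Stieltjes transform of $\mu$ gives $xI'(x)=(1/r-r)/(2\sqrt\gamma)$. Moreover $I'$ is bounded below by a positive constant on $[x-c,\infty)$.

We use the central limit theorem of Bai and Silverstein \cite{BS}. For functions analytic near the support of $\mu$, the variables $\zeta(\varphi)$ converge jointly to Gaussian variables, locally uniformly in $\varphi$. In the Chebyshev form of \cite{Jo}, the limiting covariance is
$$\tfrac12\sum_{k\ge1}k\,a_k(\varphi)a_k(\psi),\qquad\text{where}\quad\varphi(1+\gamma+2\sqrt\gamma\cos\vartheta)=\sum_{k\ge0}a_k(\varphi)\cos k\vartheta .$$
With probability tending to one, all $\ell_i$ lie in any given neighborhood of the support. If in addition $t\mapsto\varphi(t^2)$ is Lipschitz, Gaussian concentration shows that every exponential moment of $\zeta(\varphi)$ stays bounded. This applies to truncations of $\ell$ and $\ell^2$. It also applies to $\log\max(|s-\ell|,c)$, which dominates the logarithm in \eqref{peel}.

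Consider the numerator of \eqref{goal}. Put $t=\Tr W/p-n=s+\zeta(\ell)$. The trace is independent of $S$, so we may impose $|t|\le n^{3/4}$ at the cost of a factor $1-o(1)$. The event $\lambda_1(S)>x$ becomes $s>x(1+t/n)$, and
$$
n(v-1)=\frac1\gamma\Big\{\frac{n(1+\gamma)+s^2+\zeta(\ell^2)}{(1+t/n)^2}-n(1+\gamma)\Big\}.
$$
On $\mathcal D_K$ it follows that $w\le C\exp\{C|\zeta(\ell)|+C|\zeta(\ell^2)|\}$.

Substitute $s=x+\sigma/n$. For fixed $\sigma$, the moments $m_3$ and $m_4$ tend in probability to $\sqrt\gamma$ and $2+\gamma$. The exponent in \eqref{weight} then tends to zero. Hence $w=\exp\{-V/2+o_P(1)\}$, where
$$
V=\gamma^{-1}\big\{x^2-2(1+\gamma)x+\zeta\big(\ell^2-2(1+\gamma)\ell\big)\big\}.
$$
The range of integration is $\sigma>xt$. For positive $\sigma$ we have $e^{-n(I(s)-I(x))}\le e^{-c\sigma}$. For negative $\sigma$ this factor is at most $e^{C|\sigma|}$, and $|\sigma|\le C(1+|\zeta(\ell)|)$. The exponential moment bounds thus justify passing to the limit. The denominator is treated in the same way, with $w$ replaced by $1$ and the range replaced by $\sigma>0$.

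We conclude that the ratio in \eqref{goal} tends to
\begin{equation}\label{limit}
\frac{\E\big[e^{\zeta(\log|x-\cdot|)}\,e^{-xI'(x)t-V/2}\big]}{\E\, e^{\zeta(\log|x-\cdot|)}},
\end{equation}
where now $\zeta$ is the limiting Gaussian field and $t=x+\zeta(\ell)$. For $\lambda_n$ we peel off the smallest eigenvalue instead. Then $I'(x)<0$ and the range is $\sigma<xt$, and the same argument gives the same expression \eqref{limit}.

\medskip\noindent{\it Step 3. The constant.}
We have $\E\Tr W'=(n-1)(p-1)$ and $\E\Tr W'^2=(n-1)(p-1)(n+p-1)$. These give the limiting means $\E t=\sqrt\gamma\,z$ and $\E V=z^2-1$.

The nonconstant parts of $\ell$, of $\ell^2-2(1+\gamma)\ell$ and of $\log|x-\ell|$ are, respectively,
$$2\sqrt\gamma\cos\vartheta,\qquad2\gamma\cos2\vartheta,\qquad-2\sum_{k\ge1}\frac{r^k}{k}\cos k\vartheta.$$
So $t$ and $V$ are independent, with variances $2\gamma$ and $4$. Their covariances with $\zeta(\log|x-\cdot|)$ are $-2\sqrt\gamma\,r$ and $-2r^2$. After the exponential tilt in \eqref{limit}, their means become $\sqrt\gamma(1/r-r)$ and $1+r^{-2}-r^2$. Therefore \eqref{limit} equals
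$$\exp\big\{-\tfrac14(1/r-r)^2-\tfrac12(r^{-2}-r^2)\big\}=\Lambda(z).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonG}]
Under either law, some $W_{ii}/p$ leaves $[1-c_0,1+c_0]$ with probability at most $e^{-cp}$. Part (i) follows by integrating Lemma \ref{lem:LLT} over the diagonal of $W$.

For (ii), let $q_p^f$ and $q_p^G$ be the densities of $W_{11}$ under the two laws. Fix $\theta\in\mathcal D_K$, and put $W/p=I+\sqrt{n/p}\,O\diag(\theta)O^\top$. For every $O$, this matrix satisfies the hypotheses of Lemma \ref{lem:LLT} with a larger $K$. The Gaussian density of $W$ does not depend on $O$. The ratio of the two eigenvalue densities is therefore
$$
\{1+O(n^3/p)\}\ \E_O\prod_i\frac{q^f_p(W_{ii})}{q^G_p(W_{ii})}.
$$
The one-dimensional saddlepoint approximation \cite{Da} states that, for $|s-1|\le K\sqrt{n/p}$,
$$q_p^f(ps)=(2\pi pb)^{-1/2}e^{-pI_f(s)}\{1+O(\sqrt{n/p})\}.$$
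The Gaussian case has the same form, with $b=2$ and rate $\frac12(s-1-\log s)$. So the product equals
$$(2/b)^{n/2}\exp\Big\{-p\sum_iJ(W_{ii}/p)\Big\}\{1+O(\sqrt{n^3/p})\}.$$

Now $W_{ii}/p=1+\bar\theta\sqrt{n/p}+h_i\sqrt{v/p}$, where $h$ is the diagonal in Theorem \ref{thm:key} for $\alpha=(\theta-\bar\theta\one)/\sqrt v$. Since $\sum h_i=0$ and $J''(1)=1/b-1/2$,
$$
p\sum_iJ(W_{ii}/p)=npJ\big(1+\bar\theta\sqrt{n/p}\big)+\frac14\big\{\tau+O(\sqrt{n/p})\big\}|h|^2,\qquad\tau=\Big(\frac2b-1\Big)v .
$$
The average over $O$ is thus squeezed between the two values $Z(\tau\pm C\sqrt{n/p})$. The assumption on $\E\xi^4$ gives $\tau\|\alpha\|_\infty^2\ge-1/100$, so Theorem \ref{thm:key} applies to both. The shift in $\tau$ changes $\log\Psi_n$ by $O(\sqrt{n^3/p})$, which completes the proof.
\end{proof}

\appendix
\section{Auxiliary Lemmas}

We use concentration on $SO(n)$ \cite[Section 4.4]{AGZ}. If $\Phi$ is $\kappa$-Lipschitz for the Hilbert--Schmidt metric, then
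\begin{equation}\label{conc}
P(|\Phi-\E\Phi|\ge t)\le2\exp(-cnt^2/\kappa^2).
\end{equation}
The maps $O\mapsto H,Y,Y'$ are $C\sqrt n$-Lipschitz. Their entries have mean zero by symmetry, so they are uniformly sub-Gaussian. In the next two lemmas, $\tau\le\exp(n^\delta)$.

\begin{lemma}\label{lem:haar}
For each $C_0$ there is $C_1$ such that
$$P\big(\text{\rm(G1) holds and one of (G2)--(G4) fails}\big)\le e^{-C_0n\ell}.$$
\end{lemma}

\begin{proof}
The lengths $|h|$ and $|y|$ are $C\sqrt n$-Lipschitz with mean $O(\sqrt n)$. By \eqref{Delta}, $\|\Delta\|_\HS$ is $C$-Lipschitz with mean $O(1)$. So \eqref{conc} gives (G2).

For (G3), note that $\Delta'_{ij}=(m_3-Y_{ij}H_{ij})/n$ for $i\ne j$, and $\Delta'_{ii}=y_i'/\sqrt n+(m_3-y_ih_i)/n$. On (G1), every row of $\Delta$ and of $\Delta'$ therefore has length at most $C\rho$. Put $\kappa=n^{-3\delta}$. Split a unit vector as $x'+x''$, where $x'$ contains the coordinates of modulus greater than $\kappa$. Then $\|x'\|_1\le1/\kappa$, so $|\Delta x'|$ and $|\Delta'x'|$ are at most $C\rho/\kappa=C\eta$.

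For fixed $x''$, put $D=\diag(x'')$. Then
$$x''^\top L^Mx''=\Tr(D^2MH)-\Tr(DMDH),$$
which is $C\kappa n$-Lipschitz in $O$. By permutation invariance, $\E\Delta$ and $\E\Delta'$ are multiples of $\Pi$, and their traces are $O(1)$. So $x''^\top\Delta x''$ and $x''^\top\Delta'x''$ exceed $2\eta$ in modulus with probability at most $4\exp(-cn^{1+4\delta})$. A union bound over an $\eta$-net of at most $(3/\eta)^n$ vectors $x''$ proves (G3), since $\|\Delta\|+\|\Delta'\|\le C$ always.

For (G4), condition on the first row of $O$ and put $r=(H^2)_{11}-h_1^2$. The second and fourth conditional moments of $H_{12}$ are $r/(n-1)$ and $3r^2/(n^2-1)$. Since $r=n+\sqrt n\,y_1-h_1^2$, we get $\E(H_{12}^2-1)^2=2+O(1/n)$.

Put $t=n^\delta$. The sum $\sum_{i\ne j}\{\min(H_{ij}^2,t^2)-1\}^2$ has mean $2n^2+O(n)$ and is $Ct^3n^{3/2}$-Lipschitz. It therefore deviates from its mean by $\eta n^2$ with probability at most $2\exp(-cn^{2-8\delta})$. On (G1), the truncation changes the sum by at most
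$$4\rho^2n\sum_{i,j}(|H_{ij}|-t/2)_+^2.$$
The square root of the last sum is $C\sqrt n$-Lipschitz with mean $o(1)$. Hence that sum is at most $Cn\ell$ outside an event of the required probability. Finally $\rho^2\ell\le\eta$.
\end{proof}

\begin{lemma}\label{lem:entries}
{\normalfont (a)} For $\tau\ge0$,
$$\E[e^{-\tau Q/4};\ \text{\rm(G1) fails}]\le(1+\tau)^{-(n-1)/2}\exp(-cn^{1-8\delta}).$$

{\normalfont (b)} For $-1/(32\|\alpha\|_\infty^2)\le\tau\le0$, we have $P_\tau(\text{\rm(G1) fails})\le\exp(-cn^{1-8\delta})$ and $Z(\tau)\le e^{Cn}$.
\end{lemma}

\begin{proof}
(a) By symmetry it suffices to treat the event $\Omega$ that one of $|H_{12}|,|h_1|,|y_1|,|y_1'|$ exceeds $\rho\sqrt n$. This event depends only on the first two rows of $O$, and $P(\Omega)\le\exp(-cn^{1-8\delta})$.

Reveal the rows of $O$ one at a time. When $j$ rows remain, let $B_j$ be the compression of $\sqrt n\diag(\alpha)$ to their span. It is determined by the rows already revealed. The next diagonal entry of $H$ is conditionally distributed as $g^\top B_jg/|g|^2$, where $g$ is standard normal in $\R^j$.

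Put $\kappa=n^{-1/8}$ and $k=\lceil n^{7/8}\rceil$. The norm $\|B_j\|_\HS$ is that of a $j\times j$ principal block of $H$. It is $C\sqrt n$-Lipschitz, and its square has mean $j^2+O(j)$. So, outside an event of probability $\exp(-cn^{3/2})$,
\begin{equation}\label{Bj}
\|B_j\|_\HS\ge(1-\kappa)j\qquad\text{for all }j\ge k.
\end{equation}

Fix $j\ge k$ and a $B_j$ satisfying this inequality, with eigenvalues $\beta_i$. Put $j'=(1+\kappa)j$, so that $P(|g|^2>j')\le\exp(-cn^{5/8})$. Let $s$ be $N(0,\tau/2)$, independent of $g$. Then
$$
\E\exp\Big\{-\frac{\tau(g^\top B_jg)^2}{4j'^2}\Big\}=\E e^{\mathrm is\,g^\top B_jg/j'}\le\E\prod_i\Big(1+\frac{4s^2\beta_i^2}{j'^2}\Big)^{-1/4}\le\E\Big(1+\frac{4s^2K^2n}{j'^2}\Big)^{-r},
$$
where $r=(1-\kappa)^2j^2/(4K^2n)\ge cn^{3/4}$. The last step uses $\beta_i^2\le K^2n$ and concavity of the logarithm.

Let $\Gamma_r$ be a gamma variable with shape $r$, so that $(1+x)^{-r}=\E e^{-x\Gamma_r}$. Averaging over $s$ first, the right side equals
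$$\E\Big\{1+\tau\Big(\frac{1-\kappa}{1+\kappa}\Big)^2\frac{\Gamma_r}{r}\Big\}^{-1/2}\le\frac{1+C\kappa}{\sqrt{1+\tau}}.$$
Since $\tau\le\exp(n^\delta)$, the event $|g|^2>j'$ only changes the constant $C$.

Multiply these conditional bounds for $j=n-2,\dots,k$, and bound the other factors of $e^{-\tau Q/4}$ by one. This gives
$$
\E[e^{-\tau Q/4};\Omega]\le P(\Omega)\,(1+\tau)^{-(n-1-k)/2}e^{C\kappa n}+\exp(-cn^{3/2}).
$$
The claim follows because $7/8+\delta<1-8\delta$.

(b) Along a unit-speed geodesic of $SO(n)$, the second derivative of $Q$ has modulus at most $16\|H\|^2$. The Hessian of $\tau Q/4$ is therefore at least $-n/8$. The Ricci curvature of $SO(n)$ is $(n-2)/4$. By the Bakry--\'Emery criterion \cite[Section 4.4]{AGZ}, the bound \eqref{conc} holds under $P_\tau$. The entries in (G1) still have mean zero by symmetry, so they remain sub-Gaussian. This gives the first claim. It also gives $\E_\tau Q\le Cn$, and integrating in $\tau$ gives the second.
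\end{proof}

\begin{lemma}\label{lem:LLT}
Under the assumptions of Theorem \ref{thm:nonG}(i), there is $c_0>0$ with the following property. Suppose that $|W_{ii}/p-1|\le c_0$ for all $i$ and that $\|R-I\|\le K\sqrt{n/p}$. Then the conditional density of $R$ given the diagonal of $W$ is $1+O(n^3/p)$ times its Gaussian value.
\end{lemma}

\begin{proof}
Multiplying $f(\xi)$ by $e^{a\xi^2}$ does not change the law of a row given its length. After such a tilt and a rescaling in each row, we may assume the following. Row $i$ has i.i.d.\ entries with an even density $f_i$ of variance one, and it is conditioned to have squared length $p$. The supports and total variations of the $f_i$ are uniformly bounded. All densities below are understood as surface integrals. They are continuous at the points used, because the $f_i$ are bounded and almost everywhere continuous.

Let $R_k$ be the leading $k\times k$ block of $R$. Let $\pi_k$ be the conditional density, at $pR_k$, of the inner products of the first $k$ rows. Let $\pi_k^0$ be the same quantity for rows that are uniform on the sphere of radius $\sqrt p$. Call an array with columns $X_a$ \emph{regular} if
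$$\sum_a(t\cdot X_a)^4\le C_2\,p\,|t|^4\qquad\text{for all }t.$$
We prove two claims, for a large constant $C_2$.
\begin{itemize}
\item[(A)] Irregular arrays contribute at most $e^{-cp/n}$ to $\pi_k$.
\item[(B)] Suppose that the first $k$ rows are regular and have Gram matrix $pR_k$. Then their inner products with the next row have density $\{1+O(n^2/p)\}\,\pi^0_{k+1}/\pi_k^0$ at the prescribed value.
\end{itemize}
Adding a row to an irregular array leaves it irregular. Also $\pi_k^0\ge\exp(-Cn^2\log p)$, by the explicit formula in the proof of (B), and $p/n\gg n^2\log p$. So (A) and (B) give $\pi_{k+1}/\pi^0_{k+1}=\{1+O(n^2/p)\}\pi_k/\pi_k^0$ inductively. This proves the lemma.

\medskip\noindent{\it Proof of (A).}
Drop the conditioning for now. For a unit vector $t$, the variable $t\cdot X_a$ is sub-Gaussian and its square is at most $Cn$. Hence $\E\exp\{c(t\cdot X_a)^4/n\}\le1+C/n$. Apply Markov's inequality and a $1/2$-net for the seminorm $t\mapsto\|X^\top t\|_4$. With probability at least $1-e^{-p/n}$, the last $p-2n$ columns are regular with constant $C_2-1$. The first $2n$ columns add at most $Cn^3\le p$ to the sum for unit $t$.

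The Gram matrix $\Sigma$ of these $2n$ columns is independent of the others. Its density is at most
$$C^{n^2}(\det\Sigma)^{(2n-k-1)/2}\le\exp(Cn^2\log n),$$
by the Wishart Jacobian. Finally, restoring the conditioning on the lengths costs a factor at most $(C\sqrt p)^n$. This proves (A).

\medskip\noindent{\it Proof of (B).}
Multiply the first $k$ rows by $(pR_k)^{-1/2}$. The new columns $y_a$ satisfy
\begin{equation}\label{ya}
\sum_ay_ay_a^\top=I,\qquad|y_a|^2\le Cn/p,\qquad\sum_a(t\cdot y_a)^4\le C|t|^4/p.
\end{equation}
The prescribed value becomes a point $z$ with $|z|^2\le Cn$. Let $\xi$ be the next row. We show that the conditional density of $\sum\xi_ay_a$ at $z$ is $\phi(z)\{1+O(n^2/p)\}$, where $\phi$ is the standard normal density on $\R^k$. This suffices, because for a uniform row the density is
$$\frac{\Gamma(p/2)}{(\pi p)^{k/2}\,\Gamma((p-k)/2)}\Big(1-\frac{|z|^2}{p}\Big)^{(p-k-2)/2}=\phi(z)\{1+O(n^2/p)\}.$$

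Put $\chi(\upsilon,s)=\E\exp\{\upsilon\xi_1+\mathrm is(\xi_1^2-1)\}$. By exponential tilting and Fourier inversion, the joint density of $(\sum\xi_ay_a,|\xi|^2)$ at $(z,p)$ is
\begin{equation}\label{fourier}
(2\pi)^{-k-1}\int_\R\int_{\R^k}e^{-(z+\mathrm it)\cdot z}\prod_a\chi\big((z+\mathrm it)\cdot y_a,s\big)\,dt\,ds .
\end{equation}
For real $\upsilon_0\in[-1,1]$, the function $\psi(\upsilon,s)=|\chi(\upsilon_0+\mathrm i\upsilon,s)|/\chi(\upsilon_0,0)$ satisfies
$$
\psi\le e^{-c\min(1,\upsilon^2+s^2)},\qquad\psi\le C|s|^{-1/2},\qquad\int\psi^2\,d\upsilon\le C.
$$
The second bound is van der Corput's lemma and the third is Plancherel's identity. The first holds near the origin because $(\xi_1,\xi_1^2)$ has a nondegenerate covariance. It holds near infinity by van der Corput's lemma, and elsewhere by compactness.

Fix a small $s_0$, and consider first the region where $|t|^2>\sqrt p$ or $|s|>s_0$. The integrand has modulus at most $e^{Cn}\prod_a\psi_a$, where $\psi_a$ is $\psi(t\cdot y_a,s)$ with $\upsilon_0=z\cdot y_a$. If $|t|^2\ge\sqrt p$, then \eqref{ya} gives $\sum_a\min\{1,(t\cdot y_a)^2\}\ge\sqrt p/2$. So throughout the region,
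$$\prod_a\psi_a^{1/2}\le\frac{e^{-c\sqrt p}}{1+s^2}.$$
By \eqref{ya} and the Cauchy--Binet formula, we can choose successively four disjoint bases among the $y_a$, each with determinant of modulus at least $(2p)^{-k/2}$. H\"older's inequality and the $L^2$ bound then give $\int\prod_a\psi_a^{1/2}dt\le\exp(Cn\log p)$. The region thus contributes at most $\exp(-c\sqrt p)$, which is negligible.

In the remaining region all the arguments $(z+\mathrm it)\cdot y_a$ are small. Since $\chi$ is even in its first argument,
$$
\chi(\upsilon,s)=\chi(0,s)\exp\{\sigma(s)\upsilon^2/2+O(|\upsilon|^4)\},\qquad\sigma(s)=1+\mathrm is\Var(\xi_1^2)+O(s^2).
$$
By \eqref{ya}, the integrand in \eqref{fourier} equals
$$
\chi(0,s)^p\exp\Big\{\frac{\sigma}{2}(z+\mathrm it)\cdot(z+\mathrm it)-(z+\mathrm it)\cdot z\Big\}\Big\{1+O\Big(\frac{n^2+|t|^4}{p}\Big)\Big\}.
$$
The integral of the exponential over $\R^k$ is $(2\pi/\sigma)^{k/2}e^{-|z|^2/(2\sigma)}$. Its modulus is a Gaussian function of $t$, centered at a point of length $O(\sqrt n)$, with total mass at most $(2\pi)^k\phi(z)e^{Cns^2}$. Since $|\chi(0,s)|^p\le e^{-cps^2}$, we find that \eqref{fourier} equals $\phi(z)$ times
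$$
\frac1{2\pi}\int_{-s_0}^{s_0}\chi(0,s)^p\,\sigma^{-k/2}e^{|z|^2(1-1/\sigma)/2}\,ds+O(n^2p^{-3/2}).
$$
The factor multiplying $\chi(0,s)^p$ is $1+\mathrm iAs+O(n^2s^2e^{Cns^2})$, with a constant $A=O(n)$. Moreover
$$|\chi(0,s)^p-\chi(0,-s)^p|\le Cp|s|^3e^{-cps^2},$$
so the linear term contributes $O(np^{-3/2})$. The last integral is therefore the density of $|\xi|^2$ at $p$, up to an error $O(n^2p^{-3/2})$. That density has order $p^{-1/2}$, and dividing by it proves (B).
\end{proof}

\end{document}
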